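\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\inr}[1]{\left<#1\right>}
\newcommand{\eps}{\varepsilon}
\newcommand{\lstar}{\ell_*}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\def\proof{\noindent{\bf Proof.}\ \ }
\def\endproof{{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\title{Random sign operators and general norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}

Let $\Gamma$ be a $k\times n$ matrix of independent random signs. We
determine how far $\|\Gamma x\|$ can be from its mean, uniformly over a set
$T$ in the Euclidean unit ball, when $\|\cdot\|$ is an arbitrary norm
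dominated by the Euclidean one. For Gaussian matrices, Schechtman's
inequality bounds this deviation by a multiple of the Gaussian width of $T$.
We show that signs obey the same bound, with no logarithmic factor, up to an
additive term $\exp(C\sqrt{\log k})$. We also show that a term of this form
is necessary. It disappears if the vectors in $T$ have a common decreasing
rearrangement.

The proofs combine chaining with a subgaussian estimate for increments along
signed permutations, and with a sharp estimate on the number of essentially
different distributions of Bernoulli sums.

\section{Introduction}

This article concerns the action of a random matrix on a subset of $\R^n$
when lengths in the target space are measured by a general norm. Let $\Gamma$
be a random $k\times n$ matrix, and let $\Phi:\R^k\to\R$ be convex and
$1$-Lipschitz with respect to the Euclidean norm $|\cdot|$. The main example
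is a norm satisfying $\|\cdot\|\le|\cdot|$. Put
$$
Z_x=\Phi(\Gamma x)-\E\Phi(\Gamma x).
$$
Given $T\subset\R^n$, one would like to control $\sup_{x\in T}|Z_x|$ by the
Gaussian width
$$
\lstar(T)=\E\sup_{x\in T}\Bigl|\sum_{j=1}^n g_jx_j\Bigr|,
$$
where the $g_j$ are independent standard Gaussian variables.

If $\Gamma$ is Gaussian, Schechtman \cite{S1,S2} showed that $Z_x$ has
subgaussian increments on the sphere. Hence
\begin{equation}\label{eq:gauss}
\E\sup_{x\in T}|Z_x|\le C\lstar(T)\qquad\mbox{for every } T\subset S^{n-1}.
\end{equation}
This inequality gives Gordon's dependence on $\eps$ in the Dvoretzky--Milman
theorem \cite{Gor}, and the Johnson--Lindenstrauss lemma with a general target
space. Its proof uses the independence of $\Gamma(x+y)$ and $\Gamma(x-y)$ when
$|x|=|y|$, which is a specifically Gaussian property.

For the Euclidean norm that property is not needed. By the work of Klartag and
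Mendelson \cite{KM}, of Mendelson, Pajor and Tomczak-Jaegermann \cite{MPT},
and of Liaw, Mehrabian, Plan and Vershynin \cite{LMPV}, isotropic subgaussian
rows suffice. Whether the inequality for general norms extends to subgaussian
matrices is posed as an open question in \cite[Section 11.1]{V}. Sheu and Wang
\cite{SW} treated the $\ell_p$ norms, and Bartl and Mendelson \cite{BM}
treated general norms on certain well placed subspaces.

For general subgaussian entries, Gaussian concentration of convex functions
can fail even at a single point $x$ \cite{HT}. There is no such obstruction
for a matrix of signs, thanks to Talagrand's inequality, and this is the case
we settle. For arbitrary $T$ and $\Phi$, the best estimate we know of in the
literature is what the standard argument with a single net gives. It is of
order $k^{1/4}\lstar(T)^{1/2}$ when $1\le\lstar(T)\le\sqrt k$.

From now on $k\ge2$, and the entries of $\Gamma$ are independent symmetric
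$\{-1,1\}$-valued random variables. Our main result is the following.

\medskip\noindent{\bf Theorem A }{\it
There is an absolute constant $C$ with the following property. Let
$\Phi:\R^k\to\R$ be convex and $1$-Lipschitz, let $T\subset B_2^n$ and let
$u\ge1$. Then, with probability at least $1-e^{-u}$,
$$
\sup_{x\in T}|\Phi(\Gamma x)-\E\Phi(\Gamma x)|
\le C\Bigl(\lstar(T)+e^{C\sqrt{\log k}}+\sqrt u\Bigr).
$$
In particular, $\E\sup_{x\in T}|Z_x|\le C'(\lstar(T)+e^{C\sqrt{\log k}})$.}

\medskip
The additive term is smaller than every power of $k$. Thus signs satisfy the
Gaussian inequality (\ref{eq:gauss}) itself as soon as
$\lstar(T)\ge e^{C\sqrt{\log k}}$. The term $\lstar(T)$ is needed already for
$T=S^{n-1}$ and $\Phi(z)=|z_1|$. It turns out that the additive term is needed
too, and only the constant in its exponent is left undetermined.

\medskip\noindent{\bf Theorem B }{\it
There are absolute constants $c>0$ and $k_0$ such that for every $k\ge k_0$
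one can find $n\le k$, a finite set $T\subset S^{n-1}$ with $\lstar(T)\le1$,
and a norm $\|\cdot\|\le|\cdot|$ on $\R^k$, for which
$$
\E\sup_{x\in T}\bigl|\,\|\Gamma x\|-\E\|\Gamma x\|\,\bigr|\ge e^{c\sqrt{\log k}}.
$$}

So (\ref{eq:gauss}) is false for signs, even if any power of $\log k$ is
allowed as a factor. The reason is that the distribution of a coordinate of
$\Gamma x$ depends on $x$. A norm can recognize that distribution, and then
apply a different test to each $x$. At accuracy $k^{-1/2}$, the logarithm of
the number of distributions that occur is $\exp(\Theta(\sqrt{\log k}))$.

When the vectors in $T$ are nearly rearrangements of each other, there is an
estimate that does not involve $k$. Let $x^*$ be the non-increasing
rearrangement of $(|x_j|)$, and let $G$ be a standard Gaussian vector in
$\R^k$.

\medskip\noindent{\bf Theorem C }{\it
Let $\|\cdot\|\le|\cdot|$ be a norm on $\R^k$, let $T\subset B_2^n$ and
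$v\in B_2^n$, and set $\omega=\sup_{x\in T}|x^*-v^*|$. For every $u\ge1$, with
probability at least $1-e^{-u}$,
$$
\sup_{x\in T}\bigl|\,\|\Gamma x\|-\E\|\Gamma v\|\,\bigr|
\le C\bigl(\lstar(T)+\omega\,\E\|G\|+\sqrt u\bigr),
$$
where $C$ is an absolute constant.}

\medskip
For example, let $T$ be the unit sphere of a $d$-dimensional subspace for
which $\omega\le\eps$. The error is then at most $C\eps\E\|G\|$ provided that
$d\le\eps^2(\E\|G\|)^2$, which is Gordon's range. Subspaces with small
$\omega$ are the basis of the non-Gaussian Dvoretzky--Milman ensembles of
\cite{BM}. There, for a wider class of matrices, the range is smaller by a
factor of $\log(1/\eps)$.

Both upper bounds depend on the next inequality, which serves as a substitute
for Schechtman's independence argument.

\medskip\noindent{\bf Theorem D }{\it
There is an absolute constant $C$ such that if $\Phi$ is convex and
$1$-Lipschitz and $x^*=y^*$, then for every $p\ge1$,
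$$
\|\Phi(\Gamma x)-\Phi(\Gamma y)\|_{L_p}\le C\sqrt p\,|x-y|.
$$}

The plan of the proof of Theorem A is taken from \cite{MPT}. In that paper a
chain is cut at the level $s$ where $2^s$ is about $k$. After the cut,
subadditivity of the Euclidean norm controls the links. Before the cut the
links are subgaussian, because the functions in the class have the same second
moment and their main terms cancel. We use the same cut. A general convex
function depends on much more than the second moment, so we obtain the
cancellation on classes of vectors that induce almost the same {\it
distribution}. We then count these classes.

The article is organized as follows. Section \ref{sec:inc} contains the
estimates on increments, including Theorem D. In Section \ref{sec:sums} we
count the distributions of Bernoulli sums. Theorems A and C are proved in
Section \ref{sec:chain}, and Theorem B in Section \ref{sec:lower}.

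The letters $c,C,C_0,\dots$ stand for positive absolute constants, whose
values may differ from one occurrence to the next. The Euclidean unit ball is
$B_2^n$, and $|I|$ is the cardinality of a finite set $I$. The vector $X$ is
uniformly distributed on $\{-1,1\}^n$, and $\mu_x$ is the distribution of
$\inr{X,x}$.

\section{Increments}\label{sec:inc}

Fix a convex $1$-Lipschitz function $\Phi$ on $\R^k$, and for $p\ge1$ set
$$
D_p(x,y)=\|\Phi(\Gamma x)-\Phi(\Gamma y)\|_{L_p}.
$$
Then $D_p$ satisfies the triangle inequality, and it does not change if the
same signed permutation is applied to $x$ and $y$. Also,
$\|Z_x-Z_y\|_{L_p}\le2D_p(x,y)$. We use Talagrand's concentration inequality
\cite{T1} in the following form.

\begin{Lemma}\label{lem:tal}
If $\xi$ is a random vector with independent coordinates in $[-h,h]$, and $F$
is convex and $L$-Lipschitz, then $\|F(\xi)-\E F(\xi)\|_{L_p}\le CLh\sqrt p$
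for every $p\ge1$.
\end{Lemma}

The function $\Gamma\mapsto\Phi(\Gamma x)$ is convex and $|x|$-Lipschitz in the
entries of $\Gamma$. Hence
\begin{equation}\label{eq:point}
\|Z_x\|_{L_p}\le C\sqrt p\,|x|.
\end{equation}
Applying this to the Euclidean norm, we get
\begin{equation}\label{eq:end}
D_p(x,y)\le\bigl\|\,|\Gamma(x-y)|\,\bigr\|_{L_p}\le C(\sqrt k+\sqrt p)|x-y|,
\end{equation}
which is a subgaussian estimate when $p\ge k$. Next, let $a\in\R^k$, let $B$
be a matrix with operator norm $\|B\|$, and let $\eta$ be a vector of
independent signs. The variables $\Phi(a\pm B\eta)$ have the same mean, so
\begin{equation}\label{eq:flip}
\|\Phi(a+B\eta)-\Phi(a-B\eta)\|_{L_p}\le C\sqrt p\,\|B\|.
\end{equation}

The Wasserstein distance $W_r$ between two distributions on the line is the
least $L_r$ distance between random variables with these distributions. It is
attained by the quantile functions, viewed as random variables on $(0,1)$. The
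mean central limit theorem \cite{Gol} gives
\begin{equation}\label{eq:clt}
W_1\bigl(\mu_a,N(0,|a|^2)\bigr)\le|a|^{-2}\sum_j|a_j|^3\le\|a\|_\infty .
\end{equation}
Since $\|f\|_{L_2}\le\|f\|_{L_1}^{1/3}\|f\|_{L_4}^{2/3}$, it follows that
\begin{equation}\label{eq:clt2}
W_2(\mu_a,\mu_b)\le C\tau^{1/3}\quad\mbox{if }\ |a|=|b|\le1\ \mbox{ and }\
\|a\|_\infty,\|b\|_\infty\le\tau .
\end{equation}
Appending the same coordinates to $a$ and $b$ does not increase the left hand
side.

Let $M=k^8$. By adding zero coordinates we may assume that $n>M$. Write
$x_{>M}=(x_j)_{j>M}$, and define the {\it profile} of $x$ by
$$
\sigma(x)=\bigl(x_1^*,\dots,x_M^*,|x^*_{>M}|\bigr)\in\R^{M+1}.
$$
The goal of this section is the following estimate. Its logarithmic factor
multiplies only the distance between the profiles, and these form a very small
set.

\begin{Theorem}\label{thm:inc}
For $x,y\in B_2^n$ and $1\le p\le k$,
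$$
D_p(x,y)\le C\Bigl(\sqrt p\,|x-y|+\sqrt{p\log k}\,|\sigma(x)-\sigma(y)|
+\sqrt k\,W_2(\mu_x,\mu_y)+1\Bigr).
$$
\end{Theorem}

We pass from $x$ to $y$ in three moves: we rearrange the coordinates, change
the small ones, and change the profile. The first move is Theorem D, and we
begin with the case of an involution.

\begin{Lemma}\label{lem:inv}
If $R$ is a signed permutation matrix with $R^2=I$, then
$D_p(x,Rx)\le C\sqrt p\,|x-Rx|$ for all $x\in\R^n$ and $p\ge1$.
\end{Lemma}

\proof
Put $a=(x+Rx)/2$ and $b=(x-Rx)/2$, so that $Ra=a$ and $Rb=-b$. The matrix $R$
is symmetric and block diagonal, with blocks $R_O$ indexed by sets $O$ of one
or two coordinates. Take independent signs $\eta_{iO}$. If $\eta_{iO}=-1$,
apply $R_O$ to the part of the $i$-th row of $\Gamma$ indexed by $O$. The new
matrix $\Gamma'$ is distributed as $\Gamma$. Moreover, $\Gamma'a=\Gamma a$ and
$$
(\Gamma'b)_i=\sum_O\eta_{iO}c_{iO},\qquad c_{iO}=\sum_{j\in O}\Gamma_{ij}b_j .
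$$
Since $\sum_Oc_{iO}^2\le2|b|^2$ for every $i$, we have $\Gamma'b=B\eta$, where
$B$ depends only on $\Gamma$ and $\|B\|\le\sqrt2|b|$. Now $x=a+b$ and
$Rx=a-b$, so it remains to apply (\ref{eq:flip}) conditionally on $\Gamma$.
\endproof

Every permutation is a product of two involutions, but these may move $x$ much
further than the permutation does. Instead, we show that one involution always
covers a fixed fraction of the distance. The use of a matching of badly
ordered pairs is familiar from monotonicity testing (see, e.g., \cite{BRY}).

\begin{Lemma}\label{lem:match}
If $y\in\R^n$ is a permutation of $x$, there is a permutation matrix $R$ with
$R^2=I$ and $|Rx-y|^2\le\frac{15}{16}|x-y|^2$.
\end{Lemma}

\proof
Exchanging $x_i$ and $x_j$ decreases $|x-y|^2$ by $2\beta_{ij}$, where
$\beta_{ij}=(x_j-x_i)(y_i-y_j)$. Choose disjoint pairs greedily: as long as
there are two unused indices with $\beta_{ij}>0$, take a pair of unused
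indices with the largest $\beta_{ij}$. Let $R$ exchange the chosen pairs. Put
$r_i=r_j=\sqrt{\beta_{ij}}$ for each chosen pair, and $r_i=0$ for the
remaining indices. Then
$$
|x-y|^2-|Rx-y|^2=|r|^2,\qquad
\beta_{ij}\le\max(r_i^2,r_j^2)\quad\mbox{for all }i,j.
$$
It suffices to prove that $|x-y|\le4|r|$.

Write $x=s-d$ and $y=s+d$. Then $\beta_{ij}=(d_i-d_j)^2-(s_i-s_j)^2$, and so
$|d_i-d_j|\le|s_i-s_j|+r_i+r_j$. Therefore the $1$-Lipschitz function
$$
\psi(t)=\min_j\,(d_j+r_j+|t-s_j|)
$$
satisfies $|\psi(s_i)-d_i|\le r_i$ for every $i$. Define $x'_i=s_i-\psi(s_i)$
and $y'_i=s_i+\psi(s_i)$. Then $|x'-x|\le|r|$ and $|y'-y|\le|r|$.

Both $x_i'$ and $y_i'$ are non-decreasing functions of $s_i$, so one
permutation sorts both $x'$ and $y'$. Denote the sorted version of $z$ by
$z^\sharp$. Sorting is a contraction and $x^\sharp=y^\sharp$. Thus
$$
|x'-y'|=|x'^\sharp-y'^\sharp|\le|x'^\sharp-x^\sharp|+|y^\sharp-y'^\sharp|\le2|r|,
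$$
and $|x-y|\le4|r|$.
\endproof

\noindent{\bf Proof of Theorem D.}
We may assume that $y$ has non-negative coordinates. Let $x^0=(|x_j|)_j$. Then
$|x^0-y|\le|x-y|$, and $x^0$ is a permutation of $y$. Repeated use of Lemma
\ref{lem:match} gives permutations $x^1,x^2,\dots$ of $y$ with
$|x^l-y|\le(15/16)^{l/2}|x-y|$. There are finitely many permutations, so
$x^l=y$ for large $l$. Any two consecutive terms of $x,x^0,x^1,\dots$ differ
by a signed involution, and the distances between consecutive terms add up to
at most $C|x-y|$. We conclude by Lemma \ref{lem:inv} and the triangle
inequality.
\endproof

The next two lemmas are used to change the profile. The first relies on an
observation of Rinott and Rotar \cite{RR}: two equally distributed integer
valued variables that differ by at most one form an exchangeable pair.

\begin{Lemma}\label{lem:same}
Let $U,V$ be real random variables with the same distribution, and assume that
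$|U-V|\le h$. If $(U_i,V_i)_{i\le k}$ are independent copies of $(U,V)$, then
for every $p\ge1$,
$$
\|\Phi(U_1,\dots,U_k)-\Phi(V_1,\dots,V_k)\|_{L_p}\le Ch\sqrt p .
$$
\end{Lemma}

\proof
If $(U,V)$ is exchangeable, swap each pair $(U_i,V_i)$ independently with
probability $1/2$. The claim follows from (\ref{eq:flip}), applied
conditionally with $a_i=(U_i+V_i)/2$ and $B={\rm diag}((U_i-V_i)/2)$.

In general, let $I=\lfloor U/h\rfloor$ and $J=\lfloor V/h\rfloor$. These have
the same distribution and $|I-J|\le1$. For every integer $m$,
$$
\Pp(I=m,J=m+1)-\Pp(I=m+1,J=m)=\Pp(I\le m)-\Pp(J\le m)=0,
$$
so $(I,J)$ is exchangeable. Let $\nu_m$ be the distribution of $U$ conditioned
on $I=m$. It is also the distribution of $V$ conditioned on $J=m$. Given
$(U,V)$, draw $U'$ from $\nu_I$ and $V'$ from $\nu_J$, independently. Each of
the pairs $(U,U')$, $(U',V')$ and $(V',V)$ is exchangeable, and its two
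entries differ by at most $2h$. Apply the first case three times.
\endproof

\begin{Lemma}\label{lem:rough}
For all $x,y\in\R^n$ and $p\ge1$,
$$
D_p(x,y)\le C\sqrt{p\log k}\,|x-y|+\sqrt k\,W_2(\mu_x,\mu_y).
$$
\end{Lemma}

\proof
Let $\delta=|x-y|>0$ and $h=\delta\sqrt{2\log(4k)}$. Put $U=\inr{X,x}$ and
$V=\inr{X,y}$, and let $V'$ be the point of $[U-h,U+h]$ nearest to $V$.
Integrating Hoeffding's inequality,
$$
\E(V-V')^2\le4\delta^2e^{-h^2/2\delta^2}=\delta^2/k .
$$
On an enlarged probability space, let $V''$ have distribution $\mu_x$ and be
coupled with $V'$ through their quantile functions. Since $|V'-U|\le h$, these
quantile functions differ by at most $h$. Hence
$$
|V''-V'|\le h,\qquad\|V''-V'\|_{L_2}\le W_2(\mu_x,\mu_y)+\delta/\sqrt k .
$$
Do this independently for each row of $\Gamma$. We obtain random vectors
${\bf U}=\Gamma x$, ${\bf V}=\Gamma y$, ${\bf V}'$ and ${\bf V}''$ in $\R^k$.

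The quantity $|{\bf V}-{\bf V}'|$ is the distance from $\Gamma(y-x)$ to the
cube $[-h,h]^k$. It is a convex $\delta$-Lipschitz function of $\Gamma$ with
mean at most $\delta$, so its $L_p$ norm is at most $C\delta\sqrt p$. The
vector ${\bf V}'-{\bf V}''$ has independent coordinates in $[-h,h]$, so by
Lemma \ref{lem:tal},
$$
\bigl\|\,|{\bf V}'-{\bf V}''|\,\bigr\|_{L_p}
\le\sqrt k\,W_2(\mu_x,\mu_y)+\delta+Ch\sqrt p .
$$
Finally, $U$ and $V''$ have the same distribution and $|U-V''|\le2h$. Lemma
\ref{lem:same} gives $\|\Phi({\bf U})-\Phi({\bf V}'')\|_{L_p}\le Ch\sqrt p$.
Add the three estimates.
\endproof

On the small coordinates, Lindeberg's replacement method (see, e.g., \cite{Ch})
brings us back to Schechtman's Gaussian argument.

\begin{Lemma}\label{lem:small}
Let $x,y\in B_2^n$ have the same first $M$ coordinates. Assume that $|x|=|y|$,
and that $|x_j|,|y_j|\le k^{-4}$ for $j>M$. Then for $1\le p\le k$,
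$$
D_p(x,y)\le C(\sqrt p\,|x-y|+1).
$$
\end{Lemma}

\proof
Let $\tilde\Phi(z)=\E\Phi(z+G/\sqrt k)$. This function is $1$-Lipschitz and
$|\tilde\Phi-\Phi|\le1$. Gaussian integration by parts shows that
$|\partial_i^2\tilde\Phi|\le\sqrt k$ and $|\partial_i^3\tilde\Phi|\le2k$. Put
$\delta=|x-y|$ and $\lambda=\sqrt p/(\delta+k^{-1/2})\le k$. For a $k\times n$
matrix $A$, define
$$
\Psi(A)=\lambda\bigl(\tilde\Phi(Ax)-\tilde\Phi(Ay)\bigr).
$$

Fix $i\le k$ and $j>M$, and let $\psi(t)$ be $\Psi$ as a function of the single
entry $t=A_{ij}$. Set $a_j=|x_j|+|y_j|$. Then $|\psi'|\le ka_j\le1$,
$|\psi''|\le k^{3/2}a_j^2$ and $|\psi'''|\le2k^2a_j^3$. Therefore
$$
|(e^\psi)'''(t)|\le6k^3a_j^3\,e^{\psi(0)+|t|}.
$$
A random sign $\eta$ and a standard Gaussian variable $g$ have the same first
two moments, and $\E e^{\psi(g)}\ge e^{\psi(0)-1}$. By Taylor's formula,
$$
\E e^{\psi(\eta)}\le(1+Ck^3a_j^3)\,\E e^{\psi(g)} .
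$$
Replace the entries of $\Gamma$ in the columns $j>M$ by independent Gaussian
variables, one at a time, and call the resulting matrix $\Gamma'$. Since
$\sum_{j>M}a_j^3\le8k^{-4}$, we get $\E e^{\Psi(\Gamma)}\le C\,\E e^{\Psi(\Gamma')}$.

The vector $x-y$ is supported on $\{j>M\}$ and is orthogonal to $x+y$. Hence
$\Gamma'(x-y)$ is distributed as $\delta G$ and is independent of
$\Gamma'(x+y)$. Given the latter, $\Psi(\Gamma')$ is an odd
$\lambda\delta$-Lipschitz function of a standard Gaussian vector. By Gaussian
concentration, $\E e^{\Psi(\Gamma')}\le e^{\lambda^2\delta^2/2}\le e^{p/2}$.

The same argument applies to $-\Psi$, so $\E e^{|\Psi(\Gamma)|}\le Ce^{p/2}$.
As $t^p\le(p/e)^pe^t$ for $t\ge0$, this gives $\|\Psi(\Gamma)\|_{L_p}\le Cp$.
Thus $D_p(x,y)\le2+Cp/\lambda\le C(\sqrt p\,\delta+1)$.
\endproof

\noindent{\bf Proof of Theorem \ref{thm:inc}.}
We may assume that $|x^*_{>M}|\le|y^*_{>M}|$ and that $y=y^*$. Choose
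$\theta\in[0,1]$ with $\theta|y_{>M}|=|x^*_{>M}|$, and put
$$
z=(x_1^*,\dots,x_M^*,\theta y_{>M}).
$$
Then $|z-y|=|\sigma(x)-\sigma(y)|\le|x^*-y|\le|x-y|$. In particular, both
$|x-x^*|$ and $|x^*-z|$ are at most $2|x-y|$.

Theorem D bounds $D_p(x,x^*)$. The coordinates of $x^*$ and $z$ beyond the
first $M$ are at most $M^{-1/2}=k^{-4}$, and $|z|=|x|$. So Lemma
\ref{lem:small} bounds $D_p(x^*,z)$, and (\ref{eq:clt2}) gives
$W_2(\mu_x,\mu_z)\le Ck^{-4/3}$. By Lemma \ref{lem:rough},
$$
D_p(z,y)\le C\sqrt{p\log k}\,|\sigma(x)-\sigma(y)|+\sqrt k\,W_2(\mu_x,\mu_y)+C .
$$
The theorem follows from the triangle inequality.
\endproof

\section{Distributions of Bernoulli sums}\label{sec:sums}

To apply Theorem \ref{thm:inc}, we must split $B_2^n$ into classes on which
$\mu_x$ is almost constant. The number of classes does not depend on $n$.

\begin{Theorem}\label{thm:entropy}
For every $0<\eps<1$ and every $n$, the ball $B_2^n$ is a union of at most
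$\exp\exp\bigl(C\sqrt{\log(2/\eps)}\bigr)$ sets, on each of which
$W_2(\mu_x,\mu_y)\le\eps$.
\end{Theorem}

Lemma \ref{lem:family} below shows that this is sharp up to the value of $C$.
Moment matching and Taylor expansion of the Fourier transform were used to
cover sums of independent variables with values in a small range of integers
in \cite{DP,DKS}. Here the coefficients are arbitrary, and the Fourier
transform may be large on a complicated set. We describe that set by a
dissociated subset, as is customary in additive combinatorics (see \cite{TV}).

Write $e(t)=e^{2\pi it}$ and $\Z_N=\Z/N\Z$. For $a\in\Z_N^n$, put
$$
\varphi_a(l)=\prod_{j=1}^n\frac{1+e(a_jl/N)}2,\qquad l\in\Z_N .
$$

\begin{Lemma}\label{lem:fourier}
Let $2\le n\le N$. There is a family of at most $\exp\exp(C\sqrt{\log N})$
functions on $\Z_N$ such that every $\varphi_a$ is uniformly within $N^{-3}$
of one of them.
\end{Lemma}

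\proof
Put $L=\log N$ and $\kappa=e^{-\sqrt L}$. We may assume that $N$ is larger
than any given absolute constant, since there are at most $N^N$ vectors $a$.
Fix $a$, and let $w_j(l)\in[-1/2,1/2)$ be congruent to $a_jl/N$ modulo $1$.
Note that $|w_j(l\pm l')|\le|w_j(l)|+|w_j(l')|$, and that
$$
|\varphi_a(l)|=\prod_j\cos\pi w_j(l)\le\exp\Bigl(-3\sum_jw_j(l)^2\Bigr).
$$

Let $D$ be a maximal subset of $\{l:\sum_jw_j(l)^2\le L\}$ whose subset sums
are all distinct. Then $|D|\le\log_2N\le2L$. Let $H$ be the set of all
combinations of elements of $D$ with coefficients in $\{-1,0,1\}$. By
maximality, $H$ contains every $l$ with $\sum_jw_j(l)^2\le L$. Hence
$|\varphi_a|\le N^{-3}$ outside $H$.

Let $J$ be the set of indices $j$ such that $|w_j(l)|>\kappa/(2L)$ for some
$l\in D$. Then
$$
|J|\le8L^4e^{2\sqrt L},\qquad
|w_j(l)|\le\kappa\quad\mbox{for }j\notin J\mbox{ and }l\in H .
$$

We claim that the matrix $(w_j(l))_{j\notin J,\,l\in H}$ has rank less than
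$r=\lceil2\sqrt L\rceil$. Take $l_1,\dots,l_r\in H$, and let
$q=\lfloor1/(r\kappa)\rfloor$. Since $q>e^{\sqrt L/2}$, we have $q^r>N$. By the
pigeonhole principle there are integers $c_1,\dots,c_r$, not all zero, with
$|c_s|<q$ and $\sum_sc_sl_s=0$ in $\Z_N$. For $j\notin J$, the number
$\sum_sc_sw_j(l_s)$ is an integer of modulus less than $rq\kappa\le1$, so it
vanishes. Thus any $r$ columns are linearly dependent, as claimed.

For $|t|<1/2$ we have $(1+e(t))/2=e^{f(t)}$, where $f(t)=i\pi t+\log\cos\pi t$.
The function $f$ is analytic in the disc of radius $1/2$. Let $P$ be its
Taylor polynomial of degree $m=\lceil6\sqrt L\rceil$. By Cauchy's estimates on
the circle of radius $1/4$,
$$
|f(t)-P(t)|\le C(4\kappa)^m\le CN^{-5}\quad\mbox{and}\quad|P(t)|\le1
\qquad\mbox{for }|t|\le\kappa .
$$
By the claim, the functions $P(w_j)$ with $j\notin J$, restricted to $H$, are
polynomials of degree at most $m$ in $r$ fixed functions. They therefore lie
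in a real vector space of dimension at most $2\binom{r+m}{m}\le e^{C\sqrt L}$.
Carath\'eodory's theorem gives a set $J'$ of at most $e^{C\sqrt L}+1$ indices
outside $J$, and weights $\lambda_j\in[0,N]$, such that
$$
\sum_{j\notin J}P(w_j)=\sum_{j\in J'}\lambda_jP(w_j)\quad\mbox{on }H .
$$
Round each $\lambda_j$ down to a multiple $\lambda'_j$ of $N^{-5}$. Define
$\tilde\varphi=0$ outside $H$, and
$$
\tilde\varphi=\prod_{j\in J}\frac{1+e(w_j)}2\cdot
\exp\Bigl(\sum_{j\in J'}\lambda_j'P(w_j)\Bigr)\quad\mbox{on }H .
$$
On $H$ we have $\tilde\varphi=\varphi_ae^\theta$ with $|\theta|\le CN^{-4}$.
Hence $|\tilde\varphi-\varphi_a|\le N^{-3}$ everywhere.

The function $\tilde\varphi$ is determined by three lists: the elements of $D$,
the numbers $a_j$ for $j\in J$, and the pairs $(a_j,\lambda'_j)$ for $j\in J'$.
Each list has length at most $e^{C\sqrt L}$, and each entry has at most $N^8$
possible values. This gives the stated bound.
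\endproof

\noindent{\bf Proof of Theorem \ref{thm:entropy}.}
Let $m=\lceil C_0\eps^{-6}\rceil$, where $C_0$ is large. Given $x\in B_2^n$,
replace the coordinates of $x^*$ beyond the first $m$ by $m$ equal
non-negative coordinates with the same Euclidean norm. Then round all $2m$
coordinates down to multiples of $1/m$. The result is $a/m$ for some
$a\in\{0,\dots,m\}^{2m}$, and by (\ref{eq:clt2}),
$$
W_2(\mu_x,\mu_{a/m})\le Cm^{-1/6}+\sqrt{2/m}\le\eps/4 .
$$
Put $N=2m^2+1$ and $Y_a=\sum_ja_j\delta_j$, where the $\delta_j$ are
independent and uniform on $\{0,1\}$. Then $Y_a$ takes values in
$\{0,\dots,N-1\}$, and $\varphi_a$ is the Fourier transform of its
distribution. Moreover, $\mu_{a/m}$ is the distribution of
$(2Y_a-\sum_ja_j)/m$, which lies in $[-2m,2m]$.

Classify the vectors $x$ by the value of $\sum_ja_j$ and by a function that
approximates $\varphi_a$ as in Lemma \ref{lem:fourier}. If $a$ and $a'$ come
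from the same class, then $|\varphi_a-\varphi_{a'}|\le2N^{-3}$. By Fourier
inversion, the total variation distance between the distributions of $Y_a$ and
$Y_{a'}$ is at most $N^{-2}$. Therefore
$W_2(\mu_{a/m},\mu_{a'/m})\le4m/N\le\eps/2$. The number of classes is at most
$N\exp\exp(C\sqrt{\log N})$, and $\log N\le C\log(2/\eps)$.
\endproof

\section{Sign operators on arbitrary sets}\label{sec:chain}

We use the majorizing measure theorem \cite{T2,T3} in the following form. For
every finite subset $T$ of a Euclidean space there are maps $\pi_s:T\to T$,
$s\ge0$, such that $\pi_s$ takes at most $2^{2^s}$ values, $\pi_s$ is the
identity for large $s$, and
\begin{equation}\label{eq:mm}
\sup_{x\in T}\sum_{s\ge1}2^{s/2}|\pi_s(x)-\pi_{s-1}(x)|\le C\lstar(T).
\end{equation}
Our processes are continuous in $x$, so it is enough to consider finite sets
$T$. We record the usual chaining bound.

\begin{Lemma}\label{lem:chain}
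Let $u\ge1$, let $s_0$ be the least integer with $2^{s_0}\ge u$, and put
$p_s=2^{s+2}$. Let $(Y_x)$ be a random process indexed by a set containing the
finite set $T$. For $s\ge s_0$, let $x\mapsto x_s$ map $T$ into the index set
and take at most $2^{2^s}$ values, with $x_s=x$ for large $s$. Then, with
probability at least $1-e^{-u}$, every $x\in T$ satisfies
$$
|Y_x|\le e\|Y_{x_{s_0}}\|_{L_{p_{s_0}}}
+e\sum_{s>s_0}\|Y_{x_s}-Y_{x_{s-1}}\|_{L_{p_s}} .
$$
\end{Lemma}

\proof
A random variable exceeds $e$ times its $L_p$ norm with probability at most
$e^{-p}$. At most $2^{2^{s+1}}$ variables occur at level $s$. The probability
that one of these bounds fails at some level is therefore at most
$\sum_{s\ge s_0}e^{-2^{s+1}}\le e^{-u}$.
\endproof

\begin{Theorem}\label{thm:classes}
Let $T\subset B_2^n$ be a union of $N$ sets, on each of which
$W_2(\mu_x,\mu_y)\le k^{-1/2}$. For every convex $1$-Lipschitz function $\Phi$
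and every $u\ge1$, with probability at least $1-e^{-u}$,
$$
\sup_{x\in T}|Z_x|\le C\bigl(\lstar(T)+\sqrt{\log N}+(\log k)^{3/2}+\sqrt u\bigr).
$$
\end{Theorem}

\proof
It suffices to treat $N=1$. The general case follows by a union bound, with
$u+\log N$ in place of $u$.

We first estimate the width of the set of profiles. If
$t_1\ge\dots\ge t_M\ge0$ and $\sum t_j^2\le1$, summation by parts gives
$$
\Bigl|\sum_{j\le M}g_jt_j\Bigr|
\le\max_{m\le M}\frac{|g_1+\dots+g_m|}{\sqrt m}\cdot
\sum_{j\le M}t_j(\sqrt j-\sqrt{j-1}).
$$
The last sum is at most $\sqrt{1+\log M}$, and the maximum has expectation at
most $C\sqrt{\log M}$. Hence $\lstar(\sigma(T))\le C\log k$. For $x\in T$ put
$\tilde x=(x,\sqrt{\log k}\,\sigma(x))$, and let $\tilde T$ be the set of these
vectors. Then
$$
\lstar(\tilde T)\le\lstar(T)+C(\log k)^{3/2}.
$$

Theorem \ref{thm:inc} and (\ref{eq:end}) show that for $x,y\in T$,
$$
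\|Z_x-Z_y\|_{L_p}\le
\begin{cases}
C\sqrt p\,|\tilde x-\tilde y|+C&\mbox{if }1\le p\le k,\\
C\sqrt p\,|\tilde x-\tilde y|&\mbox{if }p>k.
\end{cases}
$$
Apply Lemma \ref{lem:chain} with the maps given by (\ref{eq:mm}) for
$\tilde T$, which we identify with $T$. By (\ref{eq:point}), the first term is
at most $C\sqrt u$. At most $\log_2k$ levels satisfy $p_s\le k$. Thus the
links contribute at most $C\lstar(\tilde T)+C\log k$.
\endproof

\noindent{\bf Proof of Theorem A.}
By Theorem \ref{thm:entropy} with $\eps=k^{-1/2}$, Theorem \ref{thm:classes}
applies with $\log N\le e^{C\sqrt{\log k}}$. Also,
$(\log k)^{3/2}\le e^{C\sqrt{\log k}}$. Integrating the tail estimate gives the
bound on the expectation.
\endproof

Theorem A can be restated as a bound on the number of rows. For comparison,
the argument with a single net requires $k$ to be of order
$\eps^{-4}\lstar(T)^2$.

\begin{Corollary}
Let $0<\eps\le1/2$ and $T\subset B_2^n$, and assume that
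$$
k\ge C\eps^{-2}\Bigl(\lstar(T)^2+e^{C\sqrt{\log(1/\eps)}}\Bigr).
$$
For every convex $1$-Lipschitz function $\Phi$, with probability at least
$1-e^{-c\eps^2k}$, we have $\sup_{x\in T}|Z_x|\le\eps\sqrt k$.
\end{Corollary}

\proof
Let $C_0$ be the constant in Theorem A, and take $u=\eps^2k/(3C_0)^2$. If $C$
is large enough, then $u\ge1$ and $C_0\lstar(T)\le\eps\sqrt k/3$. Solving a
quadratic inequality in $\sqrt{\log k}$ shows that
$C_0e^{C_0\sqrt{\log k}}\le\eps\sqrt k/3$ as well.
\endproof

\noindent{\bf Proof of Theorem C.}
Put $E=\E\|G\|$ and $Y_x=\|\Gamma x\|-\E\|\Gamma v\|$. Multiplying the entries
of $\Gamma$ by independent copies of $|g_1|$ produces a Gaussian matrix. By
Jensen's inequality, $\E\|\Gamma z\|\le\sqrt{\pi/2}\,|z|E$ for every $z$.
Together with (\ref{eq:point}), this gives
\begin{equation}\label{eq:end2}
\|Y_x-Y_y\|_{L_p}\le C(E+\sqrt p)|x-y| .
\end{equation}
This time we cut the chain where $2^s$ is about $E^2$. Let $s_0$ be as in
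Lemma \ref{lem:chain}, and let $s_1$ be the least integer such that
$s_1\ge s_0$ and $2^{s_1}\ge E^2$. For $x\in T$, choose a signed permutation
$\bar x$ of $v$ with $|x-\bar x|\le\omega$. With $\pi_s$ as in (\ref{eq:mm}),
define
$$
x_s=\overline{\pi_s(x)}\quad\mbox{for }s_0\le s\le s_1,\qquad
x_s=\pi_s(x)\quad\mbox{for }s>s_1 .
$$
The variable $Y_{x_{s_0}}$ is centered, so the first term in Lemma
\ref{lem:chain} is at most $C\sqrt u$. Use Theorem D for the links with
$s\le s_1$, and (\ref{eq:end2}) for those with $s>s_1$. In both cases the
$L_{p_s}$ norm of the link is at most $C2^{s/2}|x_s-x_{s-1}|$. The sum over all
links is therefore at most
$$
C\lstar(T)+C\omega\sum_{s\le s_1+1}2^{s/2}
\le C\lstar(T)+C\omega(E+\sqrt u).
$$
Since $\omega\le2$, the proof is complete.
\endproof

\section{Necessity of the additive term}\label{sec:lower}

The proof of Theorem B has two parts. We first find many vectors which are
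very close to each other, but whose distributions can be told apart from $k$
samples. We then build a norm that tells them apart.

\subsection{A separated family of distributions}

\begin{Lemma}\label{lem:family}
There is an absolute constant $C_0$ such that for every sufficiently large
integer $d$, with $n=2^d$, there is a set $T\subset S^{n-1}$ of cardinality
$2^{n/2}$ with $\lstar(T)\le1$, for which all distinct $x,y\in T$ satisfy
$$
\|x\|_\infty\le3/\sqrt n,\qquad\|x-y\|_1\le1/n,\qquad
W_2(\mu_x,\mu_y)\ge e^{-C_0d^2}.
$$
\end{Lemma}

\proof
Index the coordinates by the subsets $A$ of $\{1,\dots,d\}$, and let $B=3n$.
For $b\in\{0,1\}^n$, define an integer vector $a^b$ by
$$
a^b_A=b_A+\sum_{i\in A}B^i .
$$
Then $\inr{X,a^b}=\sum_{i=0}^dB^iY_i$, where
$$
Y_0=\sum_Ab_AX_A,\qquad Y_i=\sum_{A\ni i}X_A\quad(1\le i\le d).
$$
The $Y_i$ are integers with $|Y_i|\le n<B/2$. So the value of $\inr{X,a^b}$
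determines $(Y_0,\dots,Y_d)$, by a rule that does not depend on $b$.

Fix $I\subset\{1,\dots,d\}$. List the variables $Y_i$, $i\in I$, and add $Y_0$
once or twice, so that the length $r$ of the list is even. Joint cumulants are
multilinear, the $X_A$ are independent, and $b_A^2=b_A$. Hence the joint
cumulant of the list equals
$$
\kappa_r\sum_{A\supset I}b_A ,
$$
where $\kappa_r$ is the $r$-th cumulant of a random sign. For even $r$ it is
nonzero, being $2^r(2^r-1)/r$ times the $r$-th Bernoulli number. By M\"obius
inversion, these sums determine $b$. Thus $b$ is determined by the mixed
moments of $(Y_0,\dots,Y_d)$ of order at most $d+2$.

Each such moment is an integer, since it is the expectation of a polynomial in
the signs $X_A$ with integer coefficients. So if $b\ne b'$, the expectations
of some monomial differ by at least $1$, and that monomial is bounded by
$n^{d+2}$. It follows that the total variation distance between $\mu_{a^b}$
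and $\mu_{a^{b'}}$ is at least $1/(2n^{d+2})$. Both measures are supported on
the integers, so
$$
W_2(\mu_{a^b},\mu_{a^{b'}})^2\ge1/(2n^{d+2}).
$$

We have $\|a^b\|_\infty\le2B^d$ and $B^d\sqrt{n/2}\le|a^b|\le2B^d\sqrt n$. In
particular, the integer $|a^b|^2$ takes at most $e^{Cd^2}$ values. For large
$d$, there are therefore $2^{n/2}$ vectors $a^b$ with the same norm $R$.
Divide them by $R$ to obtain $T$. Since $n^2\le R\le e^{Cd^2}$, and the
corresponding coordinates of two vectors in $T$ differ by at most $1/R$, the
three displayed estimates hold. Finally,
$\lstar(T)\le\sqrt{2/\pi}\,(1+n/R)\le1$.
\endproof

\subsection{Proof of Theorem B}

Let $d$ be the largest integer for which, with $n=2^d$,
$$
\sqrt k\,e^{-2C_0d^2}\ge4n^{3/2}.
$$
For large $k$ we have $d\ge c\sqrt{\log k}$ and $n\le k$. Put $m=n/2$, and
label the points of the set $T$ from Lemma \ref{lem:family} as $x_I$, where
$I$ runs over the subsets of $\{1,\dots,m\}$.

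Let $q_I$ be the quantile function of $|\inr{X,x_I}|$. It takes values in
$[0,\sqrt n]$ and has norm $1$ in $L_2(0,1)$. The measures $\mu_x$ are
symmetric, so for $I\ne J$,
$$
\|q_I-q_J\|_{L_2}\ge W_2(\mu_{x_I},\mu_{x_J})\ge e^{-C_0d^2}.
$$
For $z\in\R^k$, let $\hat z$ be the quantile function of the empirical
distribution of $|z_1|,\dots,|z_k|$. Define
$$
N_I(z)=\sqrt k\int_0^1\hat z\,q_I,\qquad
P_I(z)=\frac1{\sqrt m}\sum_{i\in I}|z_i| .
$$
Since $q_I$ is non-negative and non-decreasing, $N_I$ is a Lorentz norm.
Clearly $P_I$ is a seminorm. Both are at most $|z|$ by the Cauchy--Schwarz
inequality. Consider the two norms
$$
\Phi_0=\max_IN_I,\qquad\Phi_1=\max_I\,(N_I+P_I).
$$
We show that one of $\Phi_0/2$ and $\Phi_1/2$ has the required property.

By the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Ma}, the empirical
distribution function of $k$ independent samples is uniformly within $t$ of
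the true one, with probability at least $1-2e^{-2kt^2}$. Take $t=\sqrt{n/k}$
and a union bound over $I$. With probability at least $1-2e^{-n}$,
$$
\|\widehat{\Gamma x_I}-q_I\|_{L_1}\le n/\sqrt k\qquad\mbox{for every }I .
$$
On this event, for $J\ne I$,
\begin{align*}
N_I(\Gamma x_I)-N_J(\Gamma x_I)
&\ge\sqrt k\int_0^1q_I(q_I-q_J)-n^{3/2}\\
&=\frac{\sqrt k}2\|q_I-q_J\|_{L_2}^2-n^{3/2}\ \ge\ n^{3/2}.
\end{align*}
On the other hand, $P_J(\Gamma x_I)\le\sqrt{mn}\le n$. So at the point
$\Gamma x_I$ both maxima are attained by the index $I$, and
\begin{equation}\label{eq:select}
\Phi_1(\Gamma x_I)-\Phi_0(\Gamma x_I)=P_I(\Gamma x_I)\qquad\mbox{for every }I .
\end{equation}

Let $\Gamma'$ be an independent copy of $\Gamma$, and for $j=0,1$ set
$$
\Delta_j=\max_{x\in T}|\Phi_j(\Gamma x)-\Phi_j(\Gamma'x)| .
$$
Put $\xi_i=|(\Gamma x_\emptyset)_i|-|(\Gamma'x_\emptyset)_i|$. Since
$\|x_I-x_\emptyset\|_1\le1/n$, replacing $x_I$ by $x_\emptyset$ changes
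$P_I(\Gamma x_I)$ by at most $1$, and likewise for $\Gamma'$. Hence, whenever
(\ref{eq:select}) holds for both matrices,
$$
\Delta_0+\Delta_1\ge\frac1{\sqrt m}\max_I\Bigl|\sum_{i\in I}\xi_i\Bigr|-2
\ge\frac1{2\sqrt m}\sum_{i\le m}|\xi_i|-2 .
$$
The right hand side never exceeds $n$, and the exceptional event has
probability at most $4e^{-n}$. By (\ref{eq:clt}),
$\E|\xi_i|\ge\E\bigl||g_1|-|g_2|\bigr|-6/\sqrt n\ge c$. Therefore, for large
$k$,
$$
\E\Delta_0+\E\Delta_1\ge c\sqrt m/2-2-4ne^{-n}\ge c'\sqrt n .
$$
By the triangle inequality,
$\E\Delta_j\le2\,\E\max_{x\in T}|\Phi_j(\Gamma x)-\E\Phi_j(\Gamma x)|$. Thus
for one of the norms $\Phi_j/2$, the expected deviation over $T$ is at least
$c'2^{d/2}/8$. This exceeds $e^{c''\sqrt{\log k}}$ when $k$ is large.
\endproof

\end{document}
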